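# Concurvity of Additive Models under Convex and Smooth Designs

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study how small a sum of functions of dependent predictors can be relative to its summands. This ratio governs the estimation of component functions, the speed of backfitting and the ability of an additive model to extrapolate. For Gaussian predictors it is determined by the smallest eigenvalue $\lambda$ of the correlation matrix, and we ask what remains of this fact for other designs. For uniform distributions on convex bodies in $\mathbb R^N$ and their marginals, the worst ratio has exact order $N^2/\lambda$. The worst extrapolation factor with $m$ predictors has exact order $mN^2/\lambda$. For log-concave designs no bound exists: we give an uncorrelated log-concave pair in the plane whose maximal correlation is one. A polynomial bound returns after an event of small probability is removed. Finally, an upper bound on the Hessian of the negative log-density, with mild marginal conditions, gives a dimension-free bound that is exact for Gaussian designs. The predictors may be multivariate, and the components are arbitrary square-integrable functions.

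## 1 Introduction

Additive models are a standard tool for nonparametric regression with many predictors. For a response $Y$ and predictors $X_j\in\mathbb R^{L_j}$, $1\le j\le m$, they take the form
$$Y=f_0+\sum_{j=1}^m f_j(X_j)+\epsilon .$$
The data are directly informative only about the sum. To pass from the sum to its components, one needs an inequality
$$\sum_{j=1}^m \operatorname{Var} f_j(X_j)\le \kappa\cdot \operatorname{Var}\Big(\sum_{j=1}^m f_j(X_j)\Big). \tag{1.1}$$
Its failure, or near failure, is known as concurvity (Buja et al. (1989)). Versions of (1.1) underlie alternating conditional expectations (Breiman and Friedman (1985)), additive splines (Stone (1985)), smooth backfitting (Mammen et al. (1999)) and sparse additive regression (Meier et al. (2009)). In such works the inequality is assumed, or obtained by compactness without a value for $\kappa$, or derived from two-sided bounds on the joint density over a rectangle. Bounds of the last kind exclude non-rectangular supports, and they typically deteriorate exponentially in $m$.

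For linear $f_j$, the best constant in (1.1) is $1/\lambda$, where $\lambda$ is the smallest eigenvalue of the correlation matrix. It is natural to ask whether $\lambda$ also controls nonlinear components. Lancaster (1957) showed that it does for a bivariate normal vector, and Dembo et al. (2001) did so for two nested sums of i.i.d. variables. Guo and Zhang (2022) proved that $\kappa=1/\lambda$ for any number of pairwise Gaussian scalar predictors and extended the result on nested sums. Dong and Ma (2023) showed that additive models extrapolate from a Gaussian design with well-conditioned covariance to new designs with the same marginals.

However, these results rest on explicit orthogonal expansions of special distributions. They leave open whether a well-conditioned correlation matrix excludes concurvity in any broad nonparametric class of designs. Dong and Ma (2023) also point out that their argument does not cover three or more multivariate Gaussian predictors.

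Some shape restriction is necessary, since a symmetric variable and its square are uncorrelated. The natural candidates are convex support, log-concavity and smoothness of the log-density. We answer the question for all three. Convex support suffices, and we find the exact order of the best constant. Log-concavity does not suffice, even in the plane. A one-sided curvature bound, with conditions on the marginals, suffices with no dependence on the dimension.

Section 2 defines the constants of interest and gives examples, including the log-concave counterexample. Section 3 contains the main theorem, on convex designs. Log-concave and smooth designs are treated in Sections 4 and 5. Section 6 gives applications and Section 7 concludes. The proofs are in the Supplementary Material below. Throughout, $c$ and $C$ denote positive universal constants.

## 2 Concurvity constants and examples of designs

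### 2.1 Concurvity constants

Let $X=(X_1,\ldots,X_m)$ with $m\ge2$ and $d=\sum_jL_j$ have a nonsingular covariance matrix. We call $F=\sum_jf_j(X_j)$ additive if every $f_j(X_j)$ is square-integrable. Let $\kappa(X)\in[1,\infty]$ be the smallest constant for which (1.1) holds for all additive $F$.

Let $\lambda(X)\in(0,1]$ be the smallest eigenvalue of the covariance matrix of $X$ after each $X_j$ has been transformed to have identity covariance. Then $1/\lambda(X)$ is the best constant in (1.1) for linear components, so $\kappa(X)\ge1/\lambda(X)$.

Following Dong and Ma (2023), we measure extrapolation by the smallest constant $\tau(X)$ such that
$$\mathrm E\,F(X')^2\le\tau(X)\cdot\mathrm E\,F(X)^2$$
for all additive $F$ and all $X'$ such that $X'_j$ has the law of $X_j$ for each $j$. The supports of $X$ and $X'$ may differ. It holds that
$$\kappa(X)\le\tau(X)\le m\,\kappa(X). \tag{2.1}$$
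For the first inequality, take independent $X_j'$ and a centered $F$. For the second, use $\mathrm EF(X')=\mathrm EF(X)$ and $\operatorname{Var}F(X')\le m\sum_j\operatorname{Var}f_j(X_j)$.

### 2.2 Examples of designs

**Example 1.** (Convex supports) Uniform distributions on triangles, simplices, polytopes and ellipsoids arise when the predictors obey budget or ordering constraints. Their supports are generally not products, and their marginal densities often vanish at the boundary. □

**Example 2.** (Densities with a concave power) Suppose that $X$ has a density $p$ on a convex body and that $p^{1/n}$ is concave there for some $n\in\mathbb N$. Then $X$ is a marginal of the uniform distribution on the convex set $\{(x,z)\in\mathbb R^{d+n}:\|z\|_\infty<p(x)^{1/n}\}$. This covers all Dirichlet distributions whose parameters are at least one. □

**Example 3.** (Smooth copulas) For scalar predictors with continuous marginals, $\kappa(X)$ is unchanged when each $X_j$ is replaced by its normal score. In a Gaussian copula, the negative log-density of the scores has a constant Hessian. A much larger class is obtained by asking only that this Hessian be bounded above. □

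**Example 4.** (A log-concave design) Let $(s,y)$ have a density proportional to
$$\exp\Big(-\frac{s^2}{1-|y|}\Big),\qquad s\in\mathbb R,\ |y|<1 .$$
Put $a=(\operatorname{Var}s/\operatorname{Var}y)^{1/2}$, $X_1=s+ay$ and $X_2=s-ay$.

**Proposition 1.** *The vector $X=(X_1,X_2)$ is log-concave and $\lambda(X)=1$. Nevertheless, $\operatorname{Corr}(e^{\omega X_1},e^{\omega X_2})\to1$ as $\omega\to\infty$. In particular, $\kappa(X)=\tau(X)=\infty$.*

Thus, absence of collinearity does not exclude concurvity under log-concavity, even for two predictors with sub-Gaussian tails. □

## 3 Sharp bounds for convex designs

We introduce the following condition.

**Condition (A).** *For an integer $N\ge d$, the vector $X$ is distributed as the first $d$ coordinates of a uniform random point of a convex body in $\mathbb R^N$.*

Condition (A) holds with $N=d$ in Example 1 and with $N=d+n$ in Example 2. It requires no smoothness of the boundary and no lower bound on any density of $X$.

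**Theorem 1.** *Let $m\ge2$, $L_1,\ldots,L_m\ge1$ and $N\ge d$.*

*(i) Every $X$ satisfying condition (A) has*
$$\kappa(X)\le C\,\frac{N^2}{\lambda(X)},\qquad \tau(X)\le C\,\frac{mN^2}{\lambda(X)}.$$

*(ii) For every $\lambda\in(0,1]$, there is an $X$ satisfying condition (A) with $\lambda(X)=\lambda$ and*
$$\kappa(X)\ge c\,\frac{N^2}{\lambda},\qquad \tau(X)\ge c\,\frac{mN^2}{\lambda}.$$

Theorem 1 determines both worst-case constants up to universal factors, jointly in all parameters. Nonlinearity can cost a factor of order $N^2$ relative to linear regression, and never more. The bounds do not depend on how the $d$ coordinates are distributed among the $m$ predictors.

The upper bound is proved by duality. We construct a function $h$ of small norm whose conditional expectation given $X_j$ is approximately $f_j$ for all $j$ at once. It is the divergence of a vector field that vanishes on the boundary of the body. The lower bound uses bodies with narrow tips, near which two predictors almost coincide. These tips have probability exponentially small in $N$. Section 4 discusses what happens when such events are ignored.

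**Remark 1.** For scalar predictors, the proof uses only classical facts. For multivariate predictors, it applies the Kannan–Lovász–Simonovits inequality to each predictor separately; see Bizeul et al. (2026). Using the earlier bound of Klartag (2023) instead multiplies $C$ by $\log(1+\max_jL_j)$. □

We close this section with a comparison to the closest work. Petersen et al. (1979) studied closedness of sums of ridge functions on bounded domains, without dimension-explicit constants. Kook and Vempala (2026) bounded the spectral gap of hit-and-run through divergence certificates and a Poincaré inequality with a weight vanishing at the boundary. Our upper bound uses the same two devices.

They do not consider additive models. However, their bound on the Babuška–Aziz constant can be converted into $\kappa(X)\le CN^2\Lambda/\lambda(X)$, where $\Lambda\le m$ is the largest eigenvalue of the standardized covariance matrix. For this, one solves $\operatorname{div}V^{(j)}=f_j$ on the body and retains the $j$th block of $V^{(j)}$. We instead solve divergence equations only on the marginal spaces and extend the solutions with one concave cutoff. This removes $\Lambda$ and reaches the order in part (ii).

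## 4 Case of log-concave designs

Proposition 1 rules out an analogue of Theorem 1 for all log-concave designs. The next theorem shows that the obstruction is confined to rare events.

**Theorem 2.** *Let $X$ be log-concave and $0<\delta\le1/4$. There is a set $D\subset\mathbb R^d$ with $\mathrm P(X\in D)\ge1-\delta$ such that, for every additive $F$,*
$$\sum_{j=1}^m\operatorname{Var}\big(f_j(X_j)\mid X\in D\big)\le C\,\frac{d^2\log^4(2/\delta)}{\lambda(X)}\operatorname{Var}F(X).$$

The set $D$ does not depend on $F$. Since marginals of log-concave vectors are log-concave, $d$ may be replaced by the total dimension of any given subset of active predictors.

We do not claim that Theorem 2 is sharp. For the isotropic Euclidean ball and $f_j(x_j)=x_j^2$, the left-hand side is of order $d$ while $\operatorname{Var}F(X)<4$. Hence, for fixed $\delta$, the best constant lies between the orders $d$ and $d^2$.

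## 5 Case of smooth designs

We now replace convexity of the joint law by a one-sided curvature bound.

**Condition (B).** *For constants $\beta\ge\alpha\ge0$ and $c_P>0$, the following holds.*

- *(B1) $X$ has a density $e^{-U}$ with $U\in C^2(\mathbb R^d)$ and $\nabla^2U\preceq\beta I$.*
- *(B2) Each $X_j$ has a density $e^{-U_j}$ with $U_j\in C^2(\mathbb R^{L_j})$ and $\nabla^2U_j\succeq\alpha I$.*
- *(B3) $\operatorname{Var}g(X_j)\le c_P\,\mathrm E|\nabla g(X_j)|^2$ for all $j$ and all smooth compactly supported $g$.*

Condition (B1) does not require $U$ to be convex. In Example 3, (B2) and (B3) hold automatically with $\alpha=c_P=1$. If $0\preceq\nabla^2U\preceq\beta I$ and each $X_j$ has identity covariance, they hold with $\alpha=0$ and a universal $c_P$.

**Theorem 3.** *Under condition (B), $\kappa(X)\le1+(\beta-\alpha)c_P$.*

The bound depends on neither $m$ nor $d$. For a copula whose normal scores satisfy (B1), it reads $\kappa(X)\le\beta$. For a standardized Gaussian design, $\beta=1/\lambda(X)$, so the bound is attained. Together with (2.1), this gives $\tau(X)\le m/\lambda(X)$ for any number of multivariate Gaussian predictors, the case not covered by Dong and Ma (2023). For $m=2$ and smooth strongly log-concave densities, a dimension-free bound also follows from the analysis of the Gibbs sampler by Ascolani et al. (2024).

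## 6 Applications

### 6.1 Maximal correlation

Let $m=2$. Write $\rho$ for the first canonical correlation of $X_1$ and $X_2$, and $\rho^*=\sup_{f,g}\operatorname{Corr}(f(X_1),g(X_2))$ for their maximal correlation. Then $\lambda(X)=1-\rho$ and $\kappa(X)=1/(1-\rho^*)$. Under condition (A), Theorem 1 therefore gives
$$\frac{1-\rho}{CN^2}\le1-\rho^*\le1-\rho ,$$
and the order of the lower bound cannot be improved. This is the counterpart of Lancaster's theorem for convex bodies.

### 6.2 Backfitting and component estimation

Let $\pi_j=\mathrm E(\cdot\mid X_j)$. One sweep of population backfitting applies $T=(I-\pi_m)\cdots(I-\pi_1)$ to the current error, which is a centered additive function.

**Proposition 2.** *For every centered additive $F$, $\mathrm E(TF)^2\le\big(1-(m^2\kappa(X))^{-1}\big)\mathrm EF^2$.*

Hence, on any convex design, $O(m^2N^2\lambda(X)^{-1}\log(1/\varepsilon))$ sweeps reduce the error by a factor $\varepsilon$.

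Applying (1.1) to $\hat f_j-f_j$ turns any prediction error bound into a bound for the centered components. Also,
$$\Big(\sum_{j\in S}\operatorname{sd}f_j(X_j)\Big)^2\le|S|\,\kappa(X)\operatorname{Var}F(X)\qquad\text{for all }S\subset\{1,\ldots,m\}.$$
Thus, Theorem 3 verifies the population compatibility condition of sparse additive regression with a constant free of $m$. All of this extends to components with values in a separable Hilbert space, with the same constants, by expanding in an orthonormal basis.

## 7 Conclusion

We examined when collinearity is the only source of concurvity. For convex designs this is so up to a factor of exact order $N^2$. For designs satisfying condition (B) the constant is dimension-free. For log-concave designs the statement is false, but it holds with a polynomial factor outside an event of small probability. The exact order in $d$ of this last factor remains open.

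---

# Supplementary Material

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2$ norm with respect to the probability measure in use.

### S.1 Some known results

**(K1)** (Kannan et al. (1995), Theorem 4.1.) If $Z$ is uniform on a convex body $K\subset\mathbb R^N$ and $\mathrm EZ=0$, then for every $\theta\in\mathbb R^N$,
$$\operatorname{sd}\langle\theta,Z\rangle\le\sup_{x\in K}\langle\theta,x\rangle\le\sqrt{N(N+2)}\,\operatorname{sd}\langle\theta,Z\rangle .$$

**(K2)** (Berwald (1947).) If $Z$ is uniform on a convex body and $\chi\ge0$ is concave, then $\mathrm E\chi(Z)^2\le2(\mathrm E\chi(Z))^2$.

**(K3)** (Bizeul et al. (2026), Theorem 1.1; Bobkov (1999) in dimension one.) There is a universal $\gamma$ such that $\operatorname{Var}g(Z)\le\gamma\|\operatorname{Cov}Z\|_{\rm op}\,\mathrm E|\nabla g(Z)|^2$ for every log-concave $Z$ and smooth $g$.

**(K4)** (Bobkov and Madiman (2011), Theorem 1.1.) If $Z$ has a log-concave density $e^{-U}$ on $\mathbb R^d$, then $\mathrm P(|U(Z)-\mathrm EU(Z)|\ge t\sqrt d)\le2e^{-c_0t}$ for all $t>0$, with a universal $c_0\in(0,1)$.

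We also use two standard facts. Marginals of log-concave functions are log-concave, and a log-concave density on $\mathbb R$ with variance $\sigma^2$ is bounded by $1/\sigma$.

### S.2 Specific lemmas

Assume condition (A) and write $\lambda=\lambda(X)$. Center and standardize each $X_j$. Replace the remaining $N-d$ coordinates by their standardized residuals from linear regression on $X$. These are invertible affine changes. We obtain $Z=(X,X_{m+1})$, uniform on an open convex body $K\subset\mathbb R^N$, with $\mathrm EZ=0$, $\operatorname{Cov}X_j=I$ and $\operatorname{Cov}Z\succeq\lambda I$. By (K1), $K$ contains the open ball of radius $\sqrt\lambda$ about the origin, and $|X_j|^2\le N(N+2)\le2N^2$.

Let $\|\cdot\|_K$ be the gauge of $K$, and put
$$\chi(x)=(1-\|x\|_K^N)_+,\qquad b=N/\sqrt\lambda\ge1 .$$
Then $\chi$ is concave on $K$, vanishes outside $K$, and is $b$-Lipschitz.

Let $\Omega_j$ be the projection of $K$ onto the $j$th block, and let $p_j$ be the density of $X_j$. Define
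$$q_j(x_j)=\frac1{\operatorname{vol}K}\int\chi\,dx_{-j},\qquad r_j(x_j)=\frac1{\operatorname{vol}K}\int\chi^2\,dx_{-j}.$$
The functions $p_j$, $q_j$ and $r_j$ are bounded and log-concave. They are positive and continuous on $\Omega_j$. The function $q_j$ is Lipschitz. Differentiation under the integral, and (K2) on each slice of $K$, give
$$|\nabla q_j|\le b\,p_j\ \text{ a.e.},\qquad r_j\,p_j\le2q_j^2. \tag{S.1}$$

**Lemma S.1.** *With $C_1=24\gamma+32$, every $g\in C^\infty(\mathbb R^{L_j})$ satisfies $\operatorname{Var}g(X_j)\le C_1\int|\nabla g|^2r_j$.*

*Proof.* Write $Z=u^{1/N}\Theta$, where $u=\|Z\|_K^N$ is uniform on $(0,1)$ and independent of $\Theta\in\partial K$. Then $\chi(Z)=1-u$. Fix $\Theta$ and a constant $a$, and let $G(u)=g(u^{1/N}\Theta_j)-a$. Then $uG'(u)=\langle X_j,\nabla g(X_j)\rangle/N$.

For $\phi(u)=2u(1-u)$, we have $-\phi'+4(1-u)^2=1+(2u-1)^2\ge1$. Integrating by parts over $(0,1)$,
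$$\int G^2\le2\int GG'\phi+4\int(1-u)^2G^2\le\frac12\int G^2+8\int(1-u)^2(uG')^2+4\int(1-u)^2G^2 .$$
Rearranging, averaging over $\Theta$ and using $|X_j|^2\le2N^2$ yields
$$\mathrm E(g(X_j)-a)^2\le8\int(g-a)^2r_j+32\int|\nabla g|^2r_j .$$
Since $\mathrm E\chi(Z)^2=1/3$, the function $3r_j$ is a log-concave density. It is bounded by $3p_j$, so its covariance is at most $3I$. Let $a$ be the mean of $g$ under this density. Then (K3) gives $\int(g-a)^2r_j\le3\gamma\int|\nabla g|^2r_j$, and the lemma follows. □

**Lemma S.2.** *Let $f\in L^2(p_j)$ be centered. There are $W^{(n)}\in C_c^\infty(\Omega_j;\mathbb R^{L_j})$ such that*
$$-\frac{\operatorname{div}W^{(n)}}{p_j}\to f\ \text{ in }L^2(p_j),\qquad\limsup_n\int\frac{|W^{(n)}|^2}{r_j}\le C_1\|f\|^2 .$$

*Proof.* By Lemma S.1, $\nabla g\mapsto\int fg\,p_j$ is a well-defined linear functional on the smooth gradients in $L^2(r_j)$, with norm at most $\sqrt{C_1}\|f\|$. Let $w$ be its Riesz representative, and put $W=wr_j$, extended by zero. Then $\int_{\Omega_j}|W|^2/r_j\le C_1\|f\|^2$, and $-\operatorname{div}W=fp_j$ as distributions on $\mathbb R^{L_j}$.

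Let $\varpi$ be $p_j$ or $r_j$. For $1/2<t<1$, log-concavity gives
$$\varpi(tx)\ge\varpi(x)^t\varpi(0)^{1-t}\ge\varpi(x)\,\varpi(0)/\sup\varpi .$$
Hence the dilations $G\mapsto G(\cdot/t)$ are uniformly bounded on $L^2(\Omega_j,1/\varpi)$, where functions are extended by zero. As $t\uparrow1$, they converge to the identity on $C_c(\Omega_j)$, and therefore on the whole space.

Thus, $W(\cdot/t)\to W$ in $L^2(1/r_j)$ and $-\operatorname{div}[W(\cdot/t)]\to fp_j$ in $L^2(1/p_j)$. Each $W(\cdot/t)$ is supported in the compact set $t\overline{\Omega}_j\subset\Omega_j$. Both weights are bounded above and below near that set, so mollification completes the proof. □

**Lemma S.3.** *Let $W_j\in C_c^\infty(\Omega_j;\mathbb R^{L_j})$ and $g_j=-\operatorname{div}W_j/p_j$ for $1\le j\le m$. There is a function $h$ on $K$ such that $\mathrm E(h(Z)\mid X_j)=g_j(X_j)$ for all $j\le m$ and*
$$\|h\|^2\le4\sum_j\|g_j\|^2+26\,b^2\sum_j\int\frac{|W_j|^2}{r_j}.$$

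*Proof.* Put $v_j=W_j/q_j$ and $V_j(x)=\chi(x)v_j(x_j)$. Each $V_j$ is Lipschitz on $\mathbb R^N$ and vanishes outside $K$. Let $\nabla_j$ and $\operatorname{div}_j$ act on the $j$th block, and define
$$h=-\sum_{j=1}^m\operatorname{div}_jV_j .$$
For $k\ne j$, the integral of $\operatorname{div}_kV_k$ over $x_k$ is zero. Also,
$$\frac1{\operatorname{vol}K}\int\operatorname{div}_jV_j\,dx_{-j}=\operatorname{div}(q_jv_j)=\operatorname{div}W_j .$$
Therefore, $\mathrm E(h\mid X_j)=g_j$.

We first bound the diagonal terms of $\|h\|^2$. By (S.1),
$$\|v_j\|^2=\int\frac{|W_j|^2p_j}{q_j^2}\le2\int\frac{|W_j|^2}{r_j},\qquad|\operatorname{div}v_j|\le\frac{p_j}{q_j}\big(|g_j|+b|v_j|\big). \tag{S.2}$$
By (S.1) again, $\mathrm E(\chi^2\mid X_j)\,p_j^2/q_j^2=r_jp_j/q_j^2\le2$. Since $\operatorname{div}_jV_j=\chi\operatorname{div}v_j+\langle v_j,\nabla_j\chi\rangle$, we get
$$\|\operatorname{div}_jV_j\|\le\sqrt2\,\|g_j\|+(\sqrt2+1)\,b\,\|v_j\| .$$
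Hence, $\|\operatorname{div}_jV_j\|^2\le4\|g_j\|^2+12b^2\|v_j\|^2$.

We now treat the cross terms. Compactly supported Lipschitz functions satisfy $\int\partial_a\varphi\,\partial_{a'}\psi=\int\partial_{a'}\varphi\,\partial_a\psi$. Apply this to the entries of $V_j$ and $V_k$, with $a$ in block $j$ and $a'$ in block $k\ne j$. As $v_j$ does not depend on $x_k$ and $v_k$ does not depend on $x_j$,
$$\mathrm E\big(\operatorname{div}_jV_j\cdot\operatorname{div}_kV_k\big)=\mathrm E\big(\langle v_j,\nabla_j\chi\rangle\langle v_k,\nabla_k\chi\rangle\big).$$
The sum of these terms over $j\ne k$ is at most
$$\mathrm E\Big(\sum_j\langle v_j,\nabla_j\chi\rangle\Big)^2\le b^2\sum_j\|v_j\|^2 .$$
Thus, $\|h\|^2\le4\sum_j\|g_j\|^2+13b^2\sum_j\|v_j\|^2$, and (S.2) gives the result. □

### S.3 Proof of Proposition 1

The function $s^2/w$ is jointly convex and is nonincreasing in $w>0$, and $1-|y|$ is concave. Hence $X$ is log-concave. By symmetry, $s$ and $y$ are uncorrelated. Then $\operatorname{Cov}(X_1,X_2)=\operatorname{Var}s-a^2\operatorname{Var}y=0$, so $\lambda(X)=1$.

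Let $M(\omega,t)=\mathrm E\exp(2\omega s+2\omega ty)$. Integrating over $s$ first,
$$M(\omega,t)=A\,e^{\omega^2}\int_{-1}^1\sqrt{1-|y|}\;e^{-\omega^2|y|+2\omega ty}\,dy$$
for a constant $A>0$. Substitute $y=u/\omega^2$ and apply dominated convergence. For each fixed $t$, this gives $M(\omega,t)\sim2Ae^{\omega^2}/\omega^2$ as $\omega\to\infty$.

The second moments of $e^{\omega X_1}$ and $e^{\omega X_2}$ are $M(\omega,\pm a)$, and their mixed moment is $M(\omega,0)$. All three are asymptotically equivalent. Their means are $M(\omega/2,\pm a)$, whose squares are $O(e^{\omega^2/2})$ and hence negligible. So the correlation tends to one. Taking $f_1=e^{\omega x_1}$ and $f_2=-e^{\omega x_2}$ gives $\kappa(X)=\infty$, and (2.1) gives $\tau(X)=\infty$. □

### S.4 Proof of Theorem 1

We first prove (i). Let the $f_j$ be centered and put $S^2=\sum_j\|f_j\|^2$. Take $W_j^{(n)}$ from Lemma S.2, and let $g_j^{(n)}$ and $h^{(n)}$ be the corresponding functions in Lemma S.3. Then
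$$\sum_j\mathrm E\big(f_jg_j^{(n)}\big)=\mathrm E\big(Fh^{(n)}\big)\le\|F\|\,\|h^{(n)}\| .$$
Letting $n\to\infty$ gives $S^2\le\|F\|\,(4+26C_1b^2)^{1/2}S$. Hence,
$$\kappa(X)\le(4+26C_1)\,N^2/\lambda .$$
The bound on $\tau(X)$ follows from (2.1).

We now prove (ii). Put $k=\max\{1,\lfloor m/4\rfloor\}$ and $n=N-2k$. Then $m/8\le k\le m/2$. Let $(s,y,z)\in\mathbb R^k\times\mathbb R^k\times\mathbb R^n$ be uniform on the convex body
$$|y_i|+\frac{|s_i|}N<1\quad(1\le i\le k),\qquad\|z\|_\infty+\frac{\|s\|_1}{2N}<1 .$$
Here $\|z\|_\infty=0$ if $n=0$. The body is invariant under sign changes, so all coordinates are centered and uncorrelated. The pairs $(s_i,y_i)$ are identically distributed. Define
$$a^2=\frac{\lambda}{2-\lambda}\cdot\frac{\operatorname{Var}s_1}{\operatorname{Var}y_1},\qquad\xi_i^\pm=s_i\pm ay_i .$$
Let $\xi_i^+$ and $\xi_i^-$ be the first coordinates of $X_{2i-1}$ and $X_{2i}$. Fill the remaining $d-2k$ positions of $X$ with distinct coordinates of $z$. Then condition (A) holds. The only nonzero correlations are $\operatorname{Corr}(\xi_i^+,\xi_i^-)=1-\lambda$, so $\lambda(X)=\lambda$.

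If $N<40$, the claim follows from $\tau(X)\ge\kappa(X)\ge1/\lambda$ and $m\le N$. Assume that $N\ge40$, so that $n\ge N/2$.

On $[0,N]$, the density of $s_1$ is proportional to $(N-x)H(x)$, where
$$H(x)=\int_{\mathbb R^{k-1}}\big(2N-x-\|s'\|_1\big)_+^n\prod_{i=2}^k\big(1-|s_i|/N\big)_+\,ds',\qquad s'=(s_2,\ldots,s_k).$$
We claim that, for $0\le x\le x'\le N$,
$$e^{-(x'-x)}\le H(x')/H(x)\le e^{-(x'-x)/4}. \tag{S.3}$$
The upper bound follows from $(B-\Delta)_+\le Be^{-\Delta/(2N)}$ for $0\le B\le2N$ and $\Delta\ge0$, together with $n\ge N/2$. For the lower bound, rescale $s'$ in $H(x')$ by $\varrho=(2N-x')/(2N-x)\le1$. This gives $H(x')\ge\varrho^{n+k-1}H(x)\ge\varrho^NH(x)$, and $1/\varrho\le1+(x'-x)/N$.

By the upper bound in (S.3), $|s_1|$ is stochastically smaller than an exponential variable with mean 4. Hence,
$$\operatorname{Var}s_1\le32,\qquad\operatorname{Var}y_1=\tfrac13\,\mathrm E(1-|s_1|/N)^2\ge\tfrac13(1-4/N)^2\ge0.27 .$$
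It follows that $a\le11\sqrt\lambda\le N/2$.

Put $t_i=N-s_i$ and $\eta=\mathrm P(t_1<4)>0$. On $(0,4)$, the density of $t_1$ is proportional to $tH(N-t)$. By (S.3),
$$\mathrm P(t_1<1)\ge\eta/(16e^4).$$

Let $\varphi(u)=(u-N+2)_+$, so that $\varphi(\xi_i^\pm)=(2-t_i\pm ay_i)_+$. Since $|y_i|\le t_i/N$, we have $a|y_i|\le t_i/2$. Thus, $\varphi(\xi_i^\pm)=0$ when $t_i\ge4$, and $\varphi(\xi_i^\pm)>1/2$ when $t_i<1$. As $\mathrm P(t_i\ge4)\ge1/2$, this gives
$$\operatorname{Var}\varphi(\xi_i^\pm)\ge\frac{\eta}{128e^4},\qquad|\varphi(\xi_i^+)-\varphi(\xi_i^-)|\le\frac{8a}N\,\mathrm I(t_i<4).$$

Take $F=\sum_{i=1}^k\big(\varphi(\xi_i^+)-\varphi(\xi_i^-)\big)$. Changing the sign of $y_i$ changes the sign of the $i$th term only. So the terms are centered and uncorrelated, and
$$\mathrm EF^2\le64\,k\eta a^2/N^2\le Ck\eta\lambda/N^2 .$$
The sum of the component variances is at least $ck\eta$. This proves $\kappa(X)\ge cN^2/\lambda$.

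Finally, construct $X'$ as follows. Give the blocks $X'_1,X'_3,\ldots,X'_{2k-1}$ a common first coordinate with the law of $\xi_1^+$. Draw the rest of each such block from its conditional law given that coordinate. Draw all other blocks independently from their marginal laws. Then each $X_j'$ has the law of $X_j$, and
$$\mathrm EF(X')^2\ge k^2\operatorname{Var}\varphi(\xi_1^+)\ge ck^2\eta .$$
Hence, $\tau(X)\ge ckN^2/\lambda$, and $k\ge m/8$ completes the proof. □

### S.5 Proof of Theorem 2

Let $\mu$ be the law of $X$, with density $e^{-U}$. Put
$$u=U-\mathrm EU(X),\qquad t=c_0^{-1}\sqrt d\log(2/\delta)\ge2,\qquad D=\{|u|\le t\}.$$
By (K4), $\mu(D)\ge1-\delta$.

Let $n=\lceil t^2\rceil$, and let $\nu$ have a density proportional to $(1-u/n)_+^n$. It is a marginal of the uniform distribution on the bounded convex set $\{(x,z)\in\mathbb R^{d+n}:\|z\|_\infty<1-u(x)/n\}$. So it satisfies condition (A) with
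$$N=d+n\le Cd\log^2(2/\delta).$$

We have $(1-u/n)_+^n\le e^{-u}$ everywhere. On $D$, we have $|u|/n\le1/2$, so $(1-u/n)^n\ge e^{-u-u^2/n}\ge e^{-u-1}$. After normalization, this gives
$$d\nu/d\mu\le e/(1-\delta)\le4\ \text{ everywhere},\qquad d\nu/d\mu\ge1/e\ \text{ on }D. \tag{S.4}$$

Let $\ell$ be a linear function with standard deviation $\sigma>0$ under $\mu$. Its density is bounded by $1/\sigma$. Thus, for every $a$, the set $D\cap\{|\ell-a|>\sigma/4\}$ has $\mu$-measure at least $1/4$. By (S.4),
$$\sigma^2/(64e)\le\operatorname{Var}_\nu\ell\le4\sigma^2 .$$
Hence, $\lambda(\nu)\ge\lambda(X)/(256e)$.

Also, (S.4) gives $\mu(\cdot\mid D)\le4\nu$ and $\nu\le4\mu$. Applying Theorem 1(i) to $\nu$,
$$\sum_j\operatorname{Var}_\mu(f_j\mid D)\le4\sum_j\operatorname{Var}_\nu f_j\le\frac{CN^2}{\lambda(\nu)}\operatorname{Var}_\nu F\le\frac{C'N^2}{\lambda(X)}\operatorname{Var}_\mu F$$
for a universal $C'$. □

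### S.6 Proof of Theorem 3

We use the Hörmander–Bochner duality method, as in Cordero-Erausquin et al. (2004). For a compactly supported smooth vector field $V$, put $\nabla^*V=\langle\nabla U,V\rangle-\operatorname{div}V$. Integration by parts gives
$$\mathrm E(F\,\nabla^*V)=\mathrm E\langle\nabla F,V\rangle,\qquad\mathrm E(\nabla^*V)^2=\mathrm E\operatorname{tr}\big((DV)^2\big)+\mathrm E\langle\nabla^2U\,V,V\rangle . \tag{S.5}$$

Let $\mathcal L_j=\Delta-\langle\nabla U_j,\nabla\rangle$ and $u_j\in C_c^\infty(\mathbb R^{L_j})$. The second identity in (S.5), applied to the law of $X_j$, and (B2) give
$$\|\mathcal L_ju_j\|^2\ge\mathrm E\|\nabla^2u_j\|_{\rm HS}^2+\alpha\,\mathrm E|\nabla u_j|^2 .$$
Since $\mathrm E|\nabla u_j|^2=-\operatorname{Cov}(u_j,\mathcal L_ju_j)$, condition (B3) gives $\mathrm E|\nabla u_j|^2\le c_P\|\mathcal L_ju_j\|^2$. With $\kappa_0=1+(\beta-\alpha)c_P$, we obtain
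$$\mathrm E\|\nabla^2u_j\|_{\rm HS}^2+\beta\,\mathrm E|\nabla u_j|^2\le\kappa_0\|\mathcal L_ju_j\|^2 . \tag{S.6}$$

By density, we may assume that each $f_j$ is centered and differs from an element of $C_c^\infty$ by a constant. The field $V=(\nabla u_j(x_j))_{j\le m}$ and its derivative are bounded, and $DV$ is block diagonal. Apply (S.5) to $\zeta(x/R)V(x)$, where $0\le\zeta\le1$ is a smooth compactly supported cutoff equal to one near the origin. Letting $R\to\infty$ and using (B1), (S.6) and the Cauchy–Schwarz inequality,
$$-\sum_j\mathrm E(f_j\mathcal L_ju_j)=\mathrm E\langle\nabla F,V\rangle\le\|F\|\Big(\kappa_0\sum_j\|\mathcal L_ju_j\|^2\Big)^{1/2}. \tag{S.7}$$

It remains to show that $\mathcal L_jC_c^\infty$ is dense among the centered functions in $L^2(e^{-U_j})$. Let $g$ be centered and orthogonal to it. Then $G=ge^{-U_j}\in L^2_{\rm loc}$ solves $\Delta G=-\operatorname{div}(G\nabla U_j)$. By elliptic regularity, $g\in H^1_{\rm loc}$, and $\operatorname{div}(e^{-U_j}\nabla g)=0$. Testing this equation against $\zeta_R^2g$, where $\zeta_R$ is a cutoff as above on $\mathbb R^{L_j}$, gives
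$$\mathrm E\big(\zeta_R^2|\nabla g|^2\big)\le4\,\mathrm E\big(g^2|\nabla\zeta_R|^2\big)\to0 .$$
So $g$ is constant, and hence zero.

Letting $-\mathcal L_ju_j\to f_j$ in (S.7) gives $\sum_j\|f_j\|^2\le\kappa_0\|F\|^2$. □

### S.7 Proof of Proposition 2

This is the standard argument for successive subspace corrections (Xu (1992)). Assume that $\kappa(X)<\infty$, since otherwise there is nothing to prove. Let $F=\sum_jf_j$ with centered $f_j$. Put $e_0=F$, $\delta_j=\pi_je_{j-1}$ and $e_j=e_{j-1}-\delta_j$. Then
$$\Delta:=\sum_j\|\delta_j\|^2=\|F\|^2-\|TF\|^2 .$$
Since $e_j$ is orthogonal to $f_j$,
$$\|F\|^2=\sum_j\mathrm E\big((\delta_1+\cdots+\delta_j)f_j\big)\le\sqrt{m\Delta}\sum_j\|f_j\|\le m\sqrt{\kappa(X)\Delta}\,\|F\| .$$
Hence, $\Delta\ge\|F\|^2/(m^2\kappa(X))$. □

## References

Ascolani, F., Lavenant, H. and Zanella, G. (2024). Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.

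Berwald, L. (1947). Verallgemeinerung eines Mittelwertsatzes von J. Favard für positive konkave Funktionen. *Acta Mathematica*, **79**, 17-37.

Bizeul, P., Klartag, B. and Lehec, J. (2026). Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474.

Bobkov, S. G. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. *Annals of Probability*, **27**, 1903-1921.

Bobkov, S. G. and Madiman, M. (2011). Concentration of the information in data with log-concave distributions. *Annals of Probability*, **39**, 1528-1543.

Breiman, L. and Friedman, J. H. (1985). Estimating optimal transformations for multiple regression and correlation. *Journal of the American Statistical Association*, **80**, 580-598.

Buja, A., Hastie, T. and Tibshirani, R. (1989). Linear smoothers and additive models. *Annals of Statistics*, **17**, 453-510.

Cordero-Erausquin, D., Fradelizi, M. and Maurey, B. (2004). The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. *Journal of Functional Analysis*, **214**, 410-427.

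Dembo, A., Kagan, A. and Shepp, L. A. (2001). Remarks on the maximum correlation coefficient. *Bernoulli*, **7**, 343-350.

Dong, K. and Ma, T. (2023). First steps toward understanding the extrapolation of nonlinear models to unseen domains. *International Conference on Learning Representations*. arXiv:2211.11719.

Guo, Z. and Zhang, C.-H. (2022). Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. *Stochastic Processes and their Applications*, **150**, 1037-1058.

Kannan, R., Lovász, L. and Simonovits, M. (1995). Isoperimetric problems for convex bodies and a localization lemma. *Discrete and Computational Geometry*, **13**, 541-559.

Klartag, B. (2023). Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inveniendi Analytica*, Paper No. 4.

Kook, Y. and Vempala, S. S. (2026). Spectral gaps of hit-and-run and coordinate hit-and-run. arXiv:2608.16878.

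Lancaster, H. O. (1957). Some properties of the bivariate normal distribution considered in the form of a contingency table. *Biometrika*, **44**, 289-292.

Mammen, E., Linton, O. B. and Nielsen, J. P. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. *Annals of Statistics*, **27**, 1443-1490.

Meier, L., van de Geer, S. and Bühlmann, P. (2009). High-dimensional additive modeling. *Annals of Statistics*, **37**, 3779-3821.

Petersen, B. E., Smith, K. T. and Solmon, D. C. (1979). Sums of plane waves, and the range of the Radon transform. *Mathematische Annalen*, **243**, 153-161.

Stone, C. J. (1985). Additive regression and other nonparametric models. *Annals of Statistics*, **13**, 689-705.

Xu, J. (1992). Iterative methods by space decomposition and subspace correction. *SIAM Review*, **34**, 581-613.
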